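\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\textbf{Elliptic Macdonald Functions on Lens Spaces and the Langlands Duality of the Superconformal Index}}
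\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $\mathcal N=4$ superconformal index on $S^1\times S^3/\Z_r$ is the same for the group $SU(N)/\mu_l$ and for its Langlands dual $SU(N)/\mu_{N/l}$, for all $N,l,r$ and all fugacities. This is the form of Montonen--Olive duality tested by Razamat and Willett. We construct elliptic Macdonald functions on the lens space and diagonalize the integral operator given by the elliptic kernel function. The duality follows from a comparison of the spectra in ranks $N$ and $N/d$.
\end{abstract}

\tableofcontents

\bigskip
\noindent\textbf{Notations.} Fix $r\in\Z_{>0}$ and put $\omega=e^{2\pi i/r}$. Let $\mu_d$ be the group of $d$-th roots of unity, and let $\res m\in\{0,\dots,r-1\}$ be the residue of $m$ modulo $r$. Congruences of integers are modulo $r$ unless stated otherwise. We write $\mathbf 1(\cdot)$ for an indicator, $|m|=m_1+\dots+m_N$, $\T$ for the unit circle, and $|dx|=\prod_j dx_j/(2\pi ix_j)$.

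The group $\G=\C^\times\times\Z/r\Z$ is written multiplicatively, with elements $\sx=(x,m)$. A number $c\in\C^\times$ is identified with $(c,0)$, and $\sq=(q,1)$. For $|p|,|q|<1$ we set
\begin{align*}
&(x;q)_\infty=\prod_{j\ge0}(1-xq^j),\qquad \kappa=(p^r;p^r)_\infty(q^r;q^r)_\infty,\\
&\theta(x)=(x;p^r)_\infty(p^r/x;p^r)_\infty,\qquad \vartheta(x,m)=\theta(xp^{\res m}),\\
&\Gamma_r(x,m)=\prod_{\substack{i,j\ge0\\ i-j\equiv m}}\frac1{1-xp^iq^j}\prod_{\substack{i,j\ge0\\ i-j\equiv -m}}(1-x^{-1}p^{i+1}q^{j+1}),\\
&A(\sx)=\vartheta(t\sx)/\vartheta(\sx),\qquad R(\sx)=\Gamma_r(\sx)/\Gamma_r(t\sx).
\end{align*}
The function $\Gamma_1$ is the elliptic gamma function. The products give
\[
\Gamma_r(\sq\sx)=\vartheta(\sx)\Gamma_r(\sx),\qquad \Gamma_r(\sx)\Gamma_r(pq/\sx)=1,\qquad \vartheta(\sx^{-1})=(-x)^{-\mathbf 1(m\equiv0)}\vartheta(\sx).
\]
In particular $R(\sq\sx)=R(\sx)/A(\sx)$.

\section{Introduction}

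Our purpose is to construct elliptic Macdonald functions on the lens space $S^3/\Z_r$ and to prove with them the Langlands duality of the superconformal index in type $A$. We begin with the background.

Saito \cite{Sa} obtained an elliptic Ding--Iohara algebra, and a free field realization of the elliptic Macdonald operator of Ruijsenaars \cite{Ru}, from the elliptic kernel function \cite{KNS}. He asked for elliptic Macdonald functions, naming the superconformal index as one motivation. Langmann, Noumi and Shiraishi \cite{LNS} constructed such functions by perturbation in $p$.Rains and Rosengren \cite{RR} showed that these functions diagonalize the integral operator defined by the kernel function, the $Q$-operator. The trace of this operator is the index of $\mathcal N=4$ Yang--Mills theory on $S^1\times S^3$. For the relation between the index and these eigenfunctions see \cite{GRR,RH}, and for recent work on index identities see \cite{HRW}.

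Montonen--Olive duality \cite{MO} exchanges the $\mathcal N=4$ theories with gauge groups $G$ and $G^\vee$. The index on $S^1\times S^3$ depends only on the Lie algebra, so in type $A$ it cannot test this duality. The lens space index \cite{BNY} does depend on the group. It is a finite sum of integrals of rarefied elliptic gamma functions \cite{Sp}.

Razamat and Willett \cite{RW} defined the lens space index for groups which are not simply connected, and tested the duality by series expansions in small rank. The equality of constant terms is a statement about the number of conjugacy classes of homomorphisms $\Z_r\to G$; see \cite{KT}. Seiberg dualities on lens spaces are treated in \cite{KY1,KY2}. As far as we know, the following problem was open:
\begin{quote}
Prove that the $\mathcal N=4$ lens space indices of $SU(N)/\mu_l$ and $SU(N)/\mu_{N/l}$ coincide.
\end{quote}

We write the index as a trace over elliptic Macdonald functions $P_\xi$. When the magnetic flux is weighted by a primitive $d$-th root of unity $\zeta$, only the labels with $\zeta\xi=\xi$ contribute. These labels behave exactly like those of a smaller system:
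\[
\begin{matrix}
\text{rank $N$ on $S^3/\Z_r$, labels $\xi=\zeta\xi$}&\xrightarrow{\ \text{trace}\ }&\text{magnetic flux weighted by $\zeta$}\\[2pt]
\big\updownarrow\ \text{\footnotesize same eigenvalues}&&\big\updownarrow\ \text{\footnotesize duality}\\[2pt]
\text{rank $N/d$ on $S^3/\Z_{r/d}$}&\xrightarrow{\ \text{trace}\ }&\text{twist by $\zeta$ along $S^1$}
\end{matrix}
\]

We now state the results. Let $|p|,|q|,|s_i|<1$ and $s_1s_2s_3=pq$. A superscript $(d)$ means that $p,q,s_1,s_2,s_3$ are replaced by their $d$-th powers.

\begin{definition}[\textbf{Lens space index}]\label{def:index}
For $m\in\Z/r\Z$ put
\[
f_m=\mathbf 1(m\equiv0)-(1-s_1)(1-s_2)(1-s_3)\sum_{i,j\ge0,\ i-j\equiv m}p^iq^j .
\]
Let $G$ be a compact connected Lie group with complexified Lie algebra $\mathfrak g$. Suppose that $\Ad g$ and $\Ad h$ commute and that $(\Ad g)^r=1$. Let $\mathfrak g_m$ be the $\omega^m$-eigenspace of $\Ad g$, and put
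\[
F(g,h)=\exp\Big(\sum_{k\ge1}\frac1k\sum_{m\in\Z/r\Z}f_m^{(k)}\,\tr(\Ad h^k\,|\,\mathfrak g_m)\Big).
\]
The lens space index is
\[
I_r(G)=\sum_{[g]:\ g^r=1}\ \int_{Z_G(g)}F(g,h)\,dh .
\]
The sum runs over conjugacy classes, and $dh$ is the Haar probability measure on the centralizer, which may be disconnected.

For $G=U(N)$ and $\zeta,\zeta'\in\mu_r$ we also put
\[
Z_{N,r}(\zeta,\zeta')=\sum_{[g]:\ g^r=1}\zeta^{|m|}\int_{hgh^{-1}=\zeta'g}F(g,h)\,dh .
\]
Here $\omega^{m_1},\dots,\omega^{m_N}$ are the eigenvalues of $g$. The domain of integration is either empty or a coset of $Z_G(g)$ with its invariant probability measure.
\end{definition}

This is the index of \cite{BNY,RW} without flavor holonomy. The zero-point factors of those papers cancel in the $\mathcal N=4$ theory.

\begin{theorem}[\textbf{Langlands duality}; Section 5]\label{thm:dual}
For all $N,r\ge1$ and $\zeta,\zeta'\in\mu_{\gcd(N,r)}$ we have
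\[
Z_{N,r}(\zeta,\zeta')=Z_{N,r}(\zeta',\zeta).
\]
For every divisor $l$ of $N$ we have
\[
I_r(SU(N)/\mu_l)=I_r(SU(N)/\mu_{N/l}).
\]
In particular $I_r(SU(N))=I_r(PSU(N))$.
\end{theorem}

The theorem rests on an identity between elliptic hypergeometric sum/integrals of different dimensions.

\begin{theorem}[\textbf{Folding identity}; Section 4]\label{thm:fold}
Let $\zeta\in\mu_r$ have order $d$. Then
\begin{align}
Z_{N,r}(\zeta,1)&=\frac{\kappa^N\prod_{k=1}^3\Gamma_r(s_k)^N}{N!}\sum_{m\in(\Z/r\Z)^N}\zeta^{|m|}\int_{\T^N}\prod_{i\ne j}\frac{\prod_{k=1}^3\Gamma_r(s_k\sx_i/\sx_j)}{\Gamma_r(\sx_i/\sx_j)}\,|dx|\label{eq:Z}\\
&=\begin{cases}Z_{N/d,\,r/d}(1,1)^{(d)}&(d\mid N),\\ 0&(d\nmid N).\end{cases}\notag
\end{align}
\end{theorem}

\noindent\textbf{Organization of this paper.}
Section 2 recalls the case $r=1$ and derives the formula \eqref{eq:Z}. Section 3 constructs the functions $P_\xi$ and compares their eigenvalues in ranks $N$ and $N/d$. Section 4 derives a Baxter equation for the $Q$-operator and proves Theorem \ref{thm:fold}. Section 5 deduces Theorem \ref{thm:dual}. Section 6 contains remarks, and two auxiliary formulas are proved in the appendix.

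\section{A review of the ordinary case and of the index}

\subsection{Elliptic Macdonald operators and the kernel function}

Let $T_{c,X_i}$ be the shift $X_i\mapsto cX_i$. Ruijsenaars \cite{Ru} proved that for any $c$ the operators
\begin{equation}\label{eq:ord}
\sum_{\substack{I\subset\{1,\dots,N\}\\|I|=k}}\ \prod_{i\in I,\,j\notin I}\frac{\theta(tX_i/X_j)}{\theta(X_i/X_j)}\prod_{i\in I}T_{c,X_i}\qquad(0\le k\le N)
\end{equation}
commute. Their action on the kernel function is governed by the sums
\[
S_k(a,b)=\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}\frac{\theta(ta_i/a_j)}{\theta(a_i/a_j)}\ \prod_{i\in I}\prod_{j=1}^N\frac{\theta(a_ib_j)}{\theta(ta_ib_j)} .
\]

\begin{prop}\label{prop:source}
With $B=\prod_ia_ib_i$ we have
\[
S_k(a,b)=S_k(b,a),\qquad \sum_{k=0}^N(-1)^kt^{\binom k2}\theta(t^kB)S_k(a,b)=0 .
\]
\end{prop}

The first formula is the known kernel identity \cite{KN,KNS}. Appendix A derives both formulas by the determinant method of Kajihara and Noumi \cite{KN}.

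\subsection{The index as a sum/integral}

Put $C_m=\sum_{i-j\equiv m}p^iq^j$, the sum being over $i,j\ge0$. Then
\[
\log\Gamma_r(x,m)=\sum_{k\ge1}\frac1k\big(x^kC_m^{(k)}-(pq/x)^kC_{-m}^{(k)}\big)\qquad(|pq|<|x|<1).
\]
Moreover $(1-s_1)(1-s_2)(1-s_3)=1-pq-\sum_k(s_k-pq/s_k)$.

Take $g=\operatorname{diag}(\omega^{m_i})$ and $h=\operatorname{diag}(x_i)$. By these two formulas, each diagonal direction of $\mathfrak{gl}_N$ contributes to $F(g,h)$ the nonzero factor
\[
F_1=\kappa\,\Gamma_r(s_1)\Gamma_r(s_2)\Gamma_r(s_3).
\]
The roots contribute the integrand of \eqref{eq:Z} divided by $\prod_{i\ne j,\,m_i\equiv m_j}(1-x_i/x_j)$. Weyl's integration formula for $Z_G(g)$ now gives \eqref{eq:Z}.

From now on we write $t=s_1$ and $u=s_2$. Since $\Gamma_r(s_3\sx)=1/\Gamma_r(tu/\sx)$, formula \eqref{eq:Z} becomes
\begin{equation}\label{eq:Z2}
Z_{N,r}(\zeta,1)=\frac{(\kappa\Gamma_r(t))^N}{N!}\sum_m\zeta^{|m|}\int_{\T^N}\Delta(\sx)\prod_{i,j=1}^NR(u\sx_i/\sx_j)\,|dx|,
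\end{equation}
where $\Delta(\sx)=\prod_{i\ne j}R(\sx_i/\sx_j)^{-1}$. For $r=1$, $\Delta$ is the elliptic weight function in \cite{Sa}.

\section{Elliptic Macdonald functions on the lens space}

In Sections 3 and 4 we fix $0<q<1$ and regard $p$ as a formal variable. Put $\Bbbk=\Q(q,\omega)$.

\subsection{The operators $H_k$}

Let $\Xi=q^{\Z}\mu_r$. For $\eta=q^\ell\omega^j\in\Xi$ put $\deg\eta=\ell$ and $\chi_\eta(x,m)=x^\ell\omega^{jm}$. Thus $\chi_\eta(\sq\sx)=\eta\chi_\eta(\sx)$.

Let $V$ be the space of symmetric functions on $\G^N$ which are Laurent polynomials in $x$ for each $m$. It has a basis $M_\xi$ indexed by multisets $\xi=\{\xi_1,\dots,\xi_N\}$ in $\Xi$, where $M_\xi$ is the sum of the distinct permutations of $\prod_i\chi_{\xi_i}(\sx_i)$. Put $\deg\xi=\sum_i\deg\xi_i$ and $\sX=\sx_1\cdots\sx_N$. Then $\chi_\eta(\sX)M_\xi=M_{\eta\xi}$.

Let $T_I$ multiply $\sx_i$ by $\sq$ for $i\in I$. We define
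\[
H_k=\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}A(\sx_i/\sx_j)\ T_I\qquad(0\le k\le N).
\]
Operators of this kind arise from surface defects on lens spaces \cite{RY,MOY}; see also \cite{ABF} for a trigonometric limit.

To compare $H_k$ with \eqref{eq:ord} we use the even function
\begin{equation}\label{eq:sigma}
\sigma(m)=\frac{m^2+\res m(r-\res m)}{2r},\qquad \sigma(m+1)-\sigma(m)=\lfloor m/r\rfloor+\tfrac12,
\end{equation}
and the following consequence of $\theta(p^rx)=-x^{-1}\theta(x)$:
\begin{equation}\label{eq:lift}
A(x,m)=t^{\lfloor m/r\rfloor}\,\frac{\theta(txp^m)}{\theta(xp^m)}\qquad(m\in\Z).
\end{equation}

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item[(1)] The operators $H_k$ commute.
\item[(2)] They act on $V[[p]]$ and preserve the degree. Their matrix entries in the basis $M_\xi$ lie in $\Bbbk[t^{\pm1}][[p]]$.
\item[(3)] At $p=0$ the entries lie in $\Bbbk[t]$, and $H_k$ preserves the finite-dimensional space $V_L$ spanned by the $M_\xi$ with all $|\deg\xi_i|\le L$.
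\item[(4)] At $t=1$ we have $H_kM_\xi=e_k(\xi)M_\xi$, where $e_k$ is the elementary symmetric polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift the $m_i$ to integers and put $X_i=x_ip^{m_i}$. Then $T_{\{i\}}$ multiplies $X_i$ by $pq$. By \eqref{eq:sigma} and \eqref{eq:lift}, conjugating \eqref{eq:ord} with $c=pq$ by $t^{\sum_{i<j}\sigma(m_i-m_j)}$ gives $t^{k(N-k)/2}H_k$. This proves (1).

The function $A(x,m)$ is a series $1+O(p)$ with Laurent polynomial coefficients, multiplied by $(1-tx)/(1-x)$ if $m\equiv0$. Hence $H_kf$ has at most simple poles on $x_i=x_j$, and only when $m_i\equiv m_j$. In that case it is symmetric in $x_i,x_j$, so the poles are absent. This proves (2).

At $p=0$ the coefficients of $H_k$ are polynomial in $t$ and bounded as $x_i\to0,\infty$, which gives (3). Finally $A=1$ at $t=1$, which gives (4).
\end{proof}

\subsection{The functions $P_\xi$}

For the rest of this section let $t=1+\tau$ with $\tau$ a formal variable. Put $\mathcal O=\C[[\tau]]$ and $\mathfrak m=(\tau,p)\subset\C[[\tau,p]]$. The following construction extends the one in \cite{LNS}.

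\begin{prop}[\textbf{Elliptic Macdonald functions}]\label{prop:P}
For each $\xi$ there is a unique $P_\xi\in(V\otimes\mathcal O)[[p]]$ such that $P_\xi\equiv M_\xi \bmod\mathfrak m$, the coefficient of $M_\xi$ in $P_\xi$ is $1$, and
\[
H_kP_\xi=E_k(\xi)P_\xi\qquad(0\le k\le N)
\]
for some $E_k(\xi)\in\C[[\tau,p]]$. The function $P_\xi$ is homogeneous of degree $\deg\xi$, and $E_k(\xi)\equiv e_k(\xi)\bmod\mathfrak m$. The $P_\xi$ form a basis modulo every power of $p$. For $\eta\in\Xi$,
\begin{equation}\label{eq:shift}
\chi_\eta(\sX)P_\xi=P_{\eta\xi},\qquad E_k(\eta\xi)=\eta^kE_k(\xi).
\end{equation}
\end{prop}

\begin{proof}
There are countably many $\xi$, so we can choose $\alpha_k\in\C$ such that the numbers $\sum_k\alpha_ke_k(\xi)$ are distinct. Put $H=\sum_k\alpha_kH_k$.

On $V_L\otimes\mathcal O$, the operator $H|_{p=0}$ is diagonal modulo $\tau$ with distinct eigenvalues. It is therefore diagonalizable over $\mathcal O$, and differences of its eigenvalues are units. This holds for all $L$.

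Solving the eigenvalue equation for $H$ order by order in $p$ involves only finite sums and division by these units. We obtain a unique normalized eigenvector $P_\xi\equiv M_\xi$, and these eigenvectors form a basis modulo every power of $p$. Since $H_k$ commutes with $H$, it preserves the line of $P_\xi$.

Homogeneity follows from uniqueness. So does \eqref{eq:shift}, because $H_k\,\chi_\eta(\sX)=\eta^k\chi_\eta(\sX)H_k$.
\end{proof}

\subsection{A recursion in one variable}

Call a sequence $(\phi_M)_{M\ge0}$ in $\C[[\tau,p]]$ \emph{exponential} if, for all $i$ and $j$, the coefficient of $\tau^ip^j$ in $\phi_M$ is a finite sum $\sum_\alpha c_\alpha\eta_\alpha^M$. Here $c_\alpha,\eta_\alpha\in\C$ are independent of $M$. Sums and products of exponential sequences are exponential. Put
\[
c_M=\prod_{j=0}^{M-1}\frac{\vartheta(t^N\sq^j)}{\vartheta(\sq^{j+1})},\qquad v(M,k)=\sum_{0\le i<k,\ i\equiv M}i .
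\]

\begin{prop}\label{prop:rec}
Let $\phi_M=P_\xi(\sq^Mt^{N-1},t^{N-2},\dots,1)/P_\xi(t^{N-1},t^{N-2},\dots,1)$. This sequence is exponential. With $E_k=E_k(\xi)$ it satisfies
\begin{equation}\label{eq:rec}
\sum_{k=0}^{\min(M,N)}(-1)^kt^{v(M,k)}\,\vartheta(t^k\sq^{M-k})\,E_k\,c_{M-k}\,\phi_{M-k}=0\qquad(M\ge1).
\end{equation}
\end{prop}

For $r=1$ this is the Wronski relation of Noumi and Sano \cite{NS} at the principal point. The restriction to one variable goes back to \cite{KS,GRR}.

\begin{proof}
The denominator of $\phi_M$ is a positive integer modulo $\mathfrak m$, hence a unit. Each coefficient of $P_\xi$ is a finite combination of characters, so $\phi_M$ is exponential.

For $1\le k\le N$ let $\varphi_k(\sz)$ be the value of $P_\xi$ at the point with $\sx_1=\sz t^{N-1}$, with $\sx_i=\sq t^{N-i}$ for $2\le i\le k$, and with $\sx_i=t^{N-i}$ for $i>k$.

Evaluate $H_kP_\xi=E_kP_\xi$ at the point defining $\varphi_1(\sz)$, with $\sz$ generic. Since $A(t^{-1})=0$, only $I=\{1,\dots,k\}$ and $I=\{2,\dots,k+1\}$ contribute. Put
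\[
\Lambda_k=\prod_{2\le i\le k+1<j\le N}A(t^{j-i})\quad(0\le k<N),\qquad \Lambda_{-1}=\Lambda_N=0 .
\]
The coefficients of the two subsets are
\[
\Lambda_{k-1}\frac{\vartheta(t^N\sz)}{\vartheta(t^k\sz)}\qquad\text{and}\qquad \Lambda_k\frac{\vartheta(\sz^{-1})}{\vartheta(t^{-k}\sz^{-1})} .
\]
So for $\sz=(z,m)$ we have
\[
\vartheta(t^k\sz)E_k\varphi_1(\sz)=\Lambda_{k-1}\vartheta(t^N\sz)\varphi_k(\sq\sz)+\Lambda_k\,t^{k\mathbf 1(m\equiv0)}\vartheta(\sz)\varphi_{k+1}(\sz).
\]
Both sides are Laurent polynomials in $z$ at each order in $p$, so this holds for all $\sz$.

Put $\sz=\sq^{M-k}$, multiply by $(-1)^kt^{v(M,k)}c_{M-k}$, and sum over $0\le k\le\min(M,N)$. The second term for $k$ cancels the first term for $k+1$, because
\[
c_{M-k}\vartheta(\sq^{M-k})=c_{M-k-1}\vartheta(t^N\sq^{M-k-1}),\qquad v(M,k+1)=v(M,k)+k\mathbf 1(k\equiv M).
\]
The last remaining term vanishes, since $\vartheta(1)=0$ and $\Lambda_N=0$.
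\end{proof}

The next lemma says that this property determines the eigenvalues.

\begin{lemma}[\textbf{Rigidity}]\label{lem:rigid}
Let $\widetilde E_0=1$, and let $\widetilde E_1,\dots,\widetilde E_N\in\C[[\tau,p]]$ satisfy $\widetilde E_k\equiv e_k(\xi)\bmod\mathfrak m$. Suppose that \eqref{eq:rec}, with $\widetilde E_k$ in place of $E_k$, has an exponential solution $\widetilde\phi$ with $\widetilde\phi_0=1$. Then $\widetilde E_k=E_k(\xi)$ for all $k$.
\end{lemma}

\begin{proof}
For $j\ge1$ the series $\vartheta(t^a\sq^j)$ is a unit of $\C[[\tau,p]]$. Also $\vartheta(t^M)/\vartheta(t^N)$ lies in this ring and equals $M/N$ at $\tau=0$. Dividing \eqref{eq:rec} by $\vartheta(\sq^M)c_M$ therefore gives
\[
\phi_M+\sum_{k=1}^{\min(M,N)}(-1)^kU_{M,k}E_k\phi_{M-k}=0,\qquad U_{M,k}\in\C[[\tau,p]].
\]
At $\tau=0$ we have $U_{M,k}=1$ for $k<M$, and $U_{M,M}=M/N$.

Thus $\phi_M$ is a polynomial in $E_1,\dots,E_N$ with coefficients in $\C[[\tau,p]]$. Modulo $\mathfrak m$ the recursion is Newton's formula for $N\phi_M$. Hence, with $E_k$ regarded as indeterminates,
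\begin{equation}\label{eq:newton}
N\sum_{M\ge1}\phi_Mz^M\equiv-z\frac{d}{dz}\log\sum_{k=0}^N(-z)^kE_k \pmod{\mathfrak m}.
\end{equation}

Suppose $\widetilde E\ne E(\xi)$. Choose a monomial $\tau^ip^j$ of least total degree occurring in some $\widetilde E_k-E_k(\xi)$; this degree is positive. Let $\dot E_k$ and $\dot\phi_M$ be its coefficients in $\widetilde E_k-E_k(\xi)$ and in $\widetilde\phi_M-\phi_M$. Linearizing \eqref{eq:newton} gives
\[
N\sum_{M\ge1}\dot\phi_Mz^M=-z\frac{d}{dz}\,\frac{\sum_{k=1}^N(-z)^k\dot E_k}{\prod_{i=1}^N(1-\xi_iz)} .
\]
The last quotient is nonzero, vanishes at $0$, and is bounded at $\infty$. It therefore has a pole in $\C^\times$, and the right side has a pole of order at least two. The left side has only simple poles, because $\dot\phi_M$ is a finite sum of geometric sequences. This is a contradiction.
\end{proof}

\subsection{Folding of the eigenvalues}

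Let $\zeta\in\mu_r$ have order $d$. A multiset with $\zeta\xi=\xi$ is a union of $\mu_d$-orbits, so it exists only if $d\mid N$. In that case a prime will refer to the system with
\[
N'=N/d,\quad r'=r/d,\quad \omega'=\omega^d,\quad (p',q',t')=(p^d,q^d,t^d).
\]
Replacing each orbit $\mu_d\eta$ in $\xi$ by $\eta^d$ defines a bijection $\xi\mapsto\xi'$ from the $\zeta$-invariant labels onto all labels of the primed system. It satisfies $\deg\xi=d\deg\xi'$. Since $(p')^{r'}=p^r$, we also have
\begin{equation}\label{eq:thetafold}
\vartheta(x,dm)=\vartheta'(x,m).
\end{equation}

\begin{theorem}\label{thm:E}
If $\zeta\xi=\xi$, then
\[
\sum_{k=0}^N(-z)^kE_k(\xi)=\sum_{k=0}^{N'}(-z^d)^kE'_k(\xi').
\]
\end{theorem}

\begin{proof}
By \eqref{eq:shift}, $E_k(\xi)=0$ unless $d\mid k$. Put $\widetilde E_k=(-1)^{(d-1)k}E_{dk}(\xi)$. From $\prod_i(1-\xi_iz)=\prod_i(1-\xi'_iz^d)$ we get $\widetilde E_k\equiv e_k(\xi')\bmod\mathfrak m$.

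Take \eqref{eq:rec} with $M$ replaced by $dM$. We have $v(dM,dk)=d\,v'(M,k)$. Together with \eqref{eq:thetafold}, this shows that
\[
\widetilde\phi_M=\rho_M\,\phi_{dM},\qquad \rho_M=\frac{c_{dM}}{c'_M}=\prod_{0<j<dM,\ d\nmid j}\frac{\vartheta(t^N\sq^j)}{\vartheta(\sq^j)},
\]
solves the primed recursion with coefficients $\widetilde E_k$.

We claim that $\rho_M$ is exponential. If $d\nmid j$, then $0<\res j<r$, because $d\mid r$. Hence
\[
\log\frac{\vartheta(t^N\sq^j)}{\vartheta(\sq^j)}=\sum_{s\ge1}\frac{(1-t^{Ns})q^{js}p^{\res js}+(1-t^{-Ns})q^{-js}p^{(r-\res j)s}}{s(1-p^{rs})}
\]
is divisible by $p$, and each power of $p$ involves only finitely many $s$. For $x=q^{\pm s}$ and a fixed residue $a$,
\[
\sum_{0\le j<dM,\ j\equiv a}x^j=\frac1r\sum_{\epsilon\in\mu_r}\epsilon^{-a}\,\frac{1-(\epsilon x)^{dM}}{1-\epsilon x}
\]
is a finite sum of geometric sequences in $M$. So $\log\rho_M$ is exponential and divisible by $p$, and the claim follows.

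Thus $\widetilde\phi_M$ is exponential. The proof of Lemma \ref{lem:rigid} applies verbatim to the primed system over $\C[[\tau,p]]\supset\C[[t'-1,p']]$. It gives $\widetilde E_k=E'_k(\xi')$.
\end{proof}

\section{The $Q$-operator and the folding identity}

\subsection{Preparations}

In this section $t\in(0,1)$ is a number transcendental over $\Q(q)$. The field $\C((\tau))$ has the cardinality of the continuum. So there is a field embedding $\C((\tau))\to\C$ which fixes $\Bbbk$ and sends $1+\tau$ to $t$.

We fix such an embedding and apply it to all coefficients of $P_\xi$ and $E_k(\xi)$, in the primed system as well. By Lemma \ref{lem:H}\,(2) we obtain joint eigenfunctions $P_\xi\in V[[p]]$ for this value of $t$. They have the following properties.
\begin{itemize}
\item They form a basis modulo every power of $p$.
\item Their joint eigenvalues are distinct at $p=0$.
\item The relations \eqref{eq:shift} and Theorem \ref{thm:E} hold.
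\item Each $E_k(\xi)|_{p=0}$ is integral over $\Bbbk[t]$, by Lemma \ref{lem:H}\,(3).
\end{itemize}

For $\sy_i=(y_i,n_i)$ and $\sx_j=(x_j,m_j)$ we define the kernel function by
\begin{align*}
\Pi(\sy,\sx)&=t^{c(n,m)}\prod_{i,j=1}^NR(\sy_i/\sx_j),\\
c(n,m)&=\sum_{i,j}\sigma(n_i-m_j)-\sum_{i<j}\big(\sigma(n_i-n_j)+\sigma(m_i-m_j)\big)-\sigma(|n|-|m|).
\end{align*}
The quadratic terms of $\sigma$ cancel in $c(n,m)$, so it depends only on residues modulo $r$. It vanishes when $m$ is a permutation of $n$. Put $\sY=\sy_1\cdots\sy_N$ and
\[
w(\nu,k)=\sum_{i=0}^{k-1}\lfloor(\nu+i)/r\rfloor,\qquad \Theta_k(\beta,\nu)=t^{w(\res\nu,k)}\,\vartheta(t^k\beta,\nu).
\]

\begin{lemma}\label{lem:kernel}
Let $\overline H_k$ denote $H_k$ in the variables $\sx_1^{-1},\dots,\sx_N^{-1}$. Then
\[
H_k^{\sy}\,\Pi=\overline H_k\Pi,\qquad \sum_{k=0}^N(-1)^k\,\Theta_k(\sY/\sX)\,H_k^{\sy}\,\Pi=0 .
\]
\end{lemma}

\begin{proof}
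Choose integer lifts of $n$ and $m$ such that $\nu=|n|-|m|$ lies in $[0,r)$. Put $a_i=y_ip^{n_i}$ and $b_j=x_j^{-1}p^{-m_j}$. By \eqref{eq:sigma}, the shift $T_I^{\sy}$ with $|I|=k$ increases $c(n,m)$ by
\[
\sum_{i\in I}\sum_j\Big\lfloor\frac{n_i-m_j}r\Big\rfloor-\sum_{i\in I,\,j\notin I}\Big\lfloor\frac{n_i-n_j}r\Big\rfloor+\binom k2-w(\nu,k).
\]
It multiplies the product of the $R$'s by $\prod_{i\in I}\prod_jA(\sy_i/\sx_j)^{-1}$. By \eqref{eq:lift} the two displayed sums cancel against the powers of $t$ in the factors $A$. Hence
\[
H_k^{\sy}\,\Pi=t^{\binom k2-w(\nu,k)}S_k(a,b)\,\Pi .
\]
The substitution $(\sy,\sx)\mapsto(\sx^{-1},\sy^{-1})$ preserves $\Pi$ and $\nu$, and exchanges $a$ and $b$. Both assertions now follow from Proposition \ref{prop:source}.
\end{proof}

\subsection{The $Q$-operator}

Following the case $r=1$ in \cite{RR}, we define, for $0<|y_i|<1$,
\[
(Qf)(\sy)=\frac{(\kappa\Gamma_r(t))^N}{N!}\sum_{m\in(\Z/r\Z)^N}\int_{\T^N}\Pi(\sy,\sx)\Delta(\sx)f(\sx)\,|dx| .
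\]
The integrand is expanded in powers of $p$. Note that $R(z,m)$ equals
\[
\frac{(tq^{\res{-m}}z;q^r)_\infty}{(q^{\res{-m}}z;q^r)_\infty}
\]
times a series $1+O(p)$ with Laurent polynomial coefficients.

Consequently, at each order in $p$, the part $\Pi_\ell$ of $\Pi$ of degree $\ell$ in $y$ is a Laurent polynomial in $x$ and $y$. If $f$ has degree $\ell$, only $\Pi_\ell$ contributes to $Qf$. So $Q$ acts on $V[[p]]$, and on each degree it has finite rank modulo every power of $p$.

\begin{prop}\label{prop:Qdiag}
The operator $Q$ commutes with all $H_k$. Hence $QP_\xi=b(\xi)P_\xi$ with $b(\xi)\in\C[[p]]$.
\end{prop}

\begin{proof}
Consider the term of $QH_kf$ belonging to a subset $I$. In the product $\Delta\prod_{i\in I,j\notin I}A(\sx_i/\sx_j)$, a pair $i\in I$, $j\notin I$ contributes
\[
R(\sq\sx_i/\sx_j)^{-1}R(\sx_j/\sx_i)^{-1}.
\]
The coefficients of $1/R$ are holomorphic for $0<|z|<1/t$. We may therefore move the variables $x_i$, $i\in I$, simultaneously to $|x_i|=1/q$.

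Now substitute $\sx_i\mapsto\sq^{-1}\sx_i$ for $i\in I$. The pair then contributes
\[
R(\sx_i/\sx_j)^{-1}R(\sx_j/\sx_i)^{-1}A(\sx_j/\sx_i).
\]
After summing over $I$, we see that $QH_k$ has kernel $\overline H_k\Pi$. By Lemma \ref{lem:kernel} this is the kernel of $H_kQ$. The last assertion follows because the joint eigenvalues are distinct at $p=0$.
\end{proof}

\begin{prop}\label{prop:limit}
For each $\xi$ and $j$, we have $b(q^\ell\omega^j\xi)\to1$ as $\ell\to+\infty$, coefficientwise in $p$.
\end{prop}

\begin{proof}
Put $\eta=q^\ell\omega^j$ and $a=q^{1/3}$. Take $|y_i|=\rho$ with $a<\rho^N<1$. We show that for $f\in V$,
\begin{equation}\label{eq:limit}
\chi_\eta(\sY)^{-1}\,Q\big(\chi_\eta(\sX)f\big)(\sy)\longrightarrow f(\sy)
\end{equation}
coefficientwise. This suffices: apply it to $P_\xi$, use \eqref{eq:shift}, and choose $\sy$ with $P_\xi(\sy)|_{p=0}\neq0$.

Fix $m$ and write $\Pi\Delta f=KW$, where
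\[
K=\prod_{n_i\equiv m_k}\frac{1-ty_i/x_k}{1-y_i/x_k}\prod_{i\ne k,\ m_i\equiv m_k}\frac{1-x_i/x_k}{1-tx_i/x_k} .
\]
Each coefficient of $W$ is holomorphic for $a\le|x_k|\le1/a$. It is symmetric in the variables having a common value of $m_k$.

Let $W_\ell$ be the part of the Laurent series of $W$ in which all exponents exceed $-\ell$. On $\T^N$ we have $W-W_\ell=O(a^\ell)$. So $W-W_\ell$ contributes $O(a^\ell\rho^{-N\ell})\to0$ to the left side of \eqref{eq:limit}.

To $(x_1\cdots x_N)^\ell W_\ell$ we apply Lemma \ref{lem:HL} of Appendix B, one residue class at a time. If $m$ is not a permutation of $n$, some class contains more variables $x$ than variables $y$, and the integral vanishes.

Otherwise let $N_0,\dots,N_{r-1}$ be the multiplicities of the residues in $n$. There are $N!/\prod_kN_k!$ such $m$. For each of them the integral is $(1-t)^N\prod_kN_k!$ times the value of $(x_1\cdots x_N)^\ell W_\ell$ at $\sx=\sy$, up to the order of the variables.

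As $\ell\to\infty$, the value of $W_\ell$ at $\sx=\sy$ tends to that of $W$. In the latter all off-diagonal factors cancel. Since $(1-z)\Gamma_r(z)\to1/\kappa$ as $z\to1$, this value is
\[
\big((1-t)\kappa\Gamma_r(t)\big)^{-N}f(\sy).
\]
Multiplying the constants gives \eqref{eq:limit}.
\end{proof}

\subsection{The Baxter equation}

For a label $\xi$ we form the doubly infinite formal series
\[
\mathcal Q_\xi(\beta,\nu)=\sum_{\ell\in\Z}b_{\ell,\nu}\beta^\ell,\qquad b_{\ell,\nu}=\frac1r\sum_{j=0}^{r-1}\omega^{j\nu}\,b(q^\ell\omega^j\xi)\qquad(\nu\in\Z/r\Z).
\]
In other words, $r\mathcal Q_\xi(\sB)=\sum_{\eta\in\Xi}b(\eta\xi)\chi_\eta(\sB)$ for $\sB=(\beta,\nu)$.

\begin{theorem}[\textbf{Baxter equation}]\label{thm:baxter}
The series $\mathcal Q_\xi$ satisfies
\begin{equation}\label{eq:baxter}
\sum_{k=0}^N(-1)^kE_k(\xi)\,\Theta_k(\sB)\,\mathcal Q_\xi(\sq^k\sB)=0 .
\end{equation}
It is the only solution with coefficients in $\C[[p]]$ such that $b_{\ell,\nu}\to\mathbf 1(\nu\equiv0)$ coefficientwise as $\ell\to+\infty$.
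\end{theorem}

\begin{proof}
Write $\Theta_k=\sum_\alpha\theta_{k,\alpha}\chi_\alpha$, a finite sum at each order in $p$. Integrate the second identity of Lemma \ref{lem:kernel} against $\Delta P_{\eta\xi}$. Since $\chi_\alpha(\sY/\sX)=\chi_\alpha(\sY)\chi_{\alpha^{-1}}(\sX)$, formula \eqref{eq:shift} gives
\[
\sum_{k,\alpha}(-1)^k\theta_{k,\alpha}\,(\eta/\alpha)^kE_k(\xi)\,b(\eta\alpha^{-1}\xi)=0 .
\]
Multiplying by $\chi_\eta(\sB)$ and summing over $\eta$ yields \eqref{eq:baxter}. The limit condition is Proposition \ref{prop:limit}.

Suppose two such solutions differ. Let $D_\ell=(D_{\ell,\nu})_{\nu\in\Z/r\Z}$ be the coefficient of the lowest power of $p$ occurring in their difference. It solves \eqref{eq:baxter} at $p=0$, and $D_\ell\to0$ as $\ell\to+\infty$. For $0\le\nu\le r$ put
\[
L_{\ell,\nu}=\sum_{k=0}^N(-1)^kt^{w(\nu,k)}q^{k\ell}\,E_k(\xi)|_{p=0}\,D_{\ell,\nu+k}.
\]
At $p=0$ we have $\vartheta(t^k\beta,\nu)=1-t^k\beta\,\mathbf 1(\nu\equiv0)$. Also $w(r,k)=w(0,k)+k$. The equation thus reads
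\[
L_{\ell,1}=\dots=L_{\ell,r-1}=0,\qquad L_{\ell,r}=L_{\ell+1,0}.
\]

Let $\mathcal M_\ell$ be the matrix of $(L_{\ell,1},\dots,L_{\ell,r})$ in the coordinates $D_{\ell,1},\dots,D_{\ell,r}$. Its entries lie in an integral extension of $\Bbbk[t]$, and in such a ring $t$ is not a unit. For $1\le\nu\le r$ we have $w(\nu,k)>0$ unless $\nu+k\le r$. So $\mathcal M_\ell$ is unitriangular modulo $t$, and $\det\mathcal M_\ell\ne0$ for every $\ell$.

As $\ell\to+\infty$ we have $\mathcal M_\ell=1+O(q^\ell)$. In the maximum norm we also have $|L_{\ell+1,0}|\le(1+O(q^\ell))\|D_{\ell+1}\|$. Hence
\[
\|D_\ell\|\le K_\ell\|D_{\ell+1}\|,
\]
with $K_\ell$ finite for all $\ell$ and $K_\ell=1+O(q^\ell)$. Iterating this bound and using $D_\ell\to0$ gives $D_\ell=0$ for all $\ell$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:b}
If $\zeta\in\mu_r$ has order $d$ and $\zeta\xi=\xi$, then $b(\xi)=b'(\xi')$.
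\end{theorem}

\begin{proof}
Since $b(\zeta\eta\xi)=b(\eta\xi)$, we have $b_{\ell,\nu}=0$ unless $d\mid\nu$.

For $0\le\nu<r'$ we have $w(d\nu,dk)=d\,w'(\nu,k)$. With \eqref{eq:thetafold} this gives $\Theta_{dk}(\beta,d\nu)=\Theta'_k(\beta,\nu)$. By Theorem \ref{thm:E}, the series $\mathcal Q_\xi(\beta,d\nu)$ therefore solves the primed Baxter equation for the label $\xi'$. It also satisfies the primed limit condition.

The uniqueness proof in Theorem \ref{thm:baxter} works equally for coefficients in $\C[[p]]\supset\C[[p']]$. Hence $b_{\ell,d\nu}=b'_{\ell,\nu}$. Finally,
\[
b(\xi)=\sum_{\nu\in\Z/r\Z}b_{0,\nu}=\sum_{\nu\in\Z/r'\Z}b'_{0,\nu}=b'(\xi').\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:fold}}

Let $0<u<1$. Since $c(m,m)=0$, the product of the $R$'s in \eqref{eq:Z2} is $\sum_\ell u^\ell\,\Pi_\ell(\sx,\sx)$. Also $\zeta^{|m|}=\chi_\zeta(\sX)$.

Modulo any power of $p$, the operator $Q$ has finite rank on the part of degree $\ell$. So the coefficient of $u^\ell$ in \eqref{eq:Z2} is the trace of $\chi_\zeta(\sX)Q$ on that part. This operator sends $P_\xi$ to $b(\xi)P_{\zeta\xi}$. Therefore
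\[
Z_{N,r}(\zeta,1)=\sum_{\xi:\ \zeta\xi=\xi}u^{\deg\xi}\,b(\xi)
\]
as a power series in $p$ whose coefficients are Laurent series in $u$.

If $d\nmid N$ the sum is empty. If $d\mid N$, Theorem \ref{thm:b} turns it into $\sum_{\xi'}(u^d)^{\deg\xi'}b'(\xi')$. By the same trace formula for the primed system, this is $Z_{N/d,r/d}(1,1)^{(d)}$.

Both sides are holomorphic in $p$ near $0$. So the theorem holds for small $p$, for $q,u\in(0,1)$, and for a dense set of $t\in(0,1)$. Continuity and analytic continuation give it for all parameters.\qed

\section{Langlands duality}

\subsection{The twisted sectors}

\begin{lemma}\label{lem:twist}
Let $\zeta,\zeta'\in\mu_r$, and let $\zeta'$ have order $d$ with $d\mid N$. Then
\[
Z_{N,r}(\zeta,\zeta')=\zeta^{(N/d)\,r(d-1)/2}\ Z_{N/d,\,r/d}(\zeta^d,1)^{(d)} .
\]
\end{lemma}

\begin{proof}
The element $g$ is conjugate to $\zeta'g$ exactly when its eigenvalue multiplicities are invariant under $\mu_d$. Assume this. Let $W$ be the sum of the eigenspaces with eigenvalues $\omega^a$, $0\le a<r/d$, and put $g_0=g|_W$.

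The map $g\mapsto g'=g_0^d$ is a bijection from these classes onto the classes in $U(N/d)$ with $(g')^{r/d}=1$. Under it,
\[
|m|\equiv d|m'|+(N/d)\,r(d-1)/2 .
\]

An element $h$ with $hgh^{-1}=\zeta'g$ permutes the eigenspaces of $g$ in cycles of length $d$. Hence $h'=h^d|_W$ is Haar distributed in the centralizer of $g'$. Choose a $d$-th root $h_0$ of $h'$ commuting with $g_0$. Then $(g,h)$ is conjugate to $(g_0\otimes C,\,h_0\otimes S)$, where $C$ and $S$ are clock and shift matrices of size $d$.

The joint eigenvalues of $(\Ad C,\Ad S)$ run once through $\mu_d\times\mu_d$. So $\tr(\Ad h^k|\mathfrak g_m)$ vanishes unless $d\mid k$. If $d\mid k$, it equals $d\,\tr(\Ad(h')^{k/d}|\mathfrak g'_m)$, where $\mathfrak g'=\mathfrak{gl}(W)$ is graded modulo $r/d$ by $g'$.

Finally, summing $f_m$ over a class modulo $r/d$ gives the corresponding function for $r/d$. Thus $F(g,h)=F(g',h')^{(d)}$, and the lemma follows.
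\end{proof}

Now let $\zeta,\zeta'\in\mu_{\gcd(N,r)}$ have orders $d_1,d_2$, and put $L=\operatorname{lcm}(d_1,d_2)$. The order of $\zeta^{d_2}$ is $L/d_2$. Lemma \ref{lem:twist} and Theorem \ref{thm:fold} give
\begin{equation}\label{eq:general}
Z_{N,r}(\zeta,\zeta')=\varepsilon\,Z_{N/L,\,r/L}(1,1)^{(L)},\qquad\varepsilon=\zeta^{(N/d_2)\,r(d_2-1)/2}=\pm1 .
\end{equation}
The sign is $-1$ exactly when $d_2$ is even and both $N/d_2$ and $r/d_1$ are odd. Since $d_1\mid N$ and $d_2\mid r$, this means that $d_1,d_2,N,r$ all have the same positive $2$-adic valuation.

This condition is symmetric in $d_1$ and $d_2$. Hence $Z_{N,r}(\zeta,\zeta')=Z_{N,r}(\zeta',\zeta)$, which is the first part of Theorem \ref{thm:dual}.

\subsection{The groups $SU(N)/\mu_l$}

\begin{prop}\label{prop:global}
For $l\mid N$,
\[
I_r(SU(N)/\mu_l)=\frac1{rF_1}\sum_{\zeta\in\mu_{\gcd(N/l,\,r)}}\ \sum_{\zeta'\in\mu_{\gcd(l,\,r)}}Z_{N,r}(\zeta,\zeta').
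\]
\end{prop}

\begin{proof}
Classes in $SU(N)/\mu_l$ of order dividing $r$ correspond to $\mu_l$-orbits of classes $\tilde g$ in $SU(N)$ with $\tilde g^r\in\mu_l$. Let $S\subset\mu_l\cap\mu_r$ be the stabilizer of such a class. Its orbit has $l/|S|$ elements.

The preimage of the centralizer in $SU(N)$ is the union of the $|S|$ cosets $\{h:h\tilde gh^{-1}=\zeta'\tilde g\}$, $\zeta'\in S$. These have equal measure. So
\[
I_r(SU(N)/\mu_l)=\frac1l\sum_{[\tilde g]}\ \sum_{\zeta'\in\mu_{\gcd(l,r)}}\int_{h\tilde gh^{-1}=\zeta'\tilde g}F(\tilde g,h)\,dh .
\]
The integrand is unchanged when $\tilde g$ or $h$ is multiplied by a scalar. Passing from $SU(N)$ to $U(N)$ therefore multiplies each integral by $F_1$.

Each class $\tilde g$ can be written in exactly $r$ ways as $\lambda^{-1}g$, where $g$ is a class in $U(N)$ with $g^r=1$, and $\lambda\in\mu_{rl}$ satisfies $\lambda^N=\det g=\omega^{|m|}$.

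Put $d=\gcd(N/l,r)$. For given $g$, the number of such $\lambda$ is $ld$ if $d$ divides $|m|$, and is $0$ otherwise. This number equals $l\sum_{\zeta\in\mu_d}\zeta^{|m|}$. Substituting it proves the formula.
\end{proof}

Replacing $l$ by $N/l$ exchanges the two ranges of summation in Proposition \ref{prop:global}. The symmetry of $Z_{N,r}$ therefore completes the proof of Theorem \ref{thm:dual}.\qed

\section{Some observations and remarks}

\subsection{An evaluation formula}

For $r=d=N$, Theorem \ref{thm:fold} evaluates the sum/integral \eqref{eq:Z} as a product:
\[
Z_{N,N}(e^{2\pi i/N},1)=(p^N;p^N)_\infty(q^N;q^N)_\infty\big(\Gamma_1(s_1)\Gamma_1(s_2)\Gamma_1(s_3)\big)^{(N)} .
\]
As a check, take $N=2$, give $s_i$ degree $2$, and give $p,q$ degree $3$. Expanding Definition \ref{def:index} directly, both sides divided by $F_1$ equal
\[
1-e_1+(h_2+e_2)-(e_1h_2+e_3)
\]
up to degree $6$. Here $e_k$ and $h_k$ are the elementary and complete symmetric polynomials in $s_1,s_2,s_3$. The agreement in degree $6$ uses $s_1s_2s_3=pq$.

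\subsection{Products of $Q$-operators}

The operators $Q_\eta=\chi_\eta(\sX)^{-1}Q\,\chi_\eta(\sX)$ have the eigenvalues $b(\eta\xi)$ on the common basis $P_\xi$. They therefore commute. This extends the formal power series version of the main theorem of \cite{RR} to lens spaces.

For $\zeta$-invariant $\xi$ we have $(\eta\xi)'=\eta^d\xi'$. By Theorem \ref{thm:b}, the trace of $\chi_\zeta(\sX)Q_{\eta_1}\cdots Q_{\eta_s}$ in degree $d\ell$ equals the trace of $Q'_{\eta_1^d}\cdots Q'_{\eta_s^d}$ in degree $\ell$. So the folding identity holds for every closed chain of kernel functions.

\subsection{Perspectives}

We have used $P_\xi$ only as a formal series in $p$, and its convergence for $r>1$ is not addressed here. It would also be natural to realize the operators $H_k$ by free fields, as \cite{Sa} does for $r=1$.

Our proof uses the kernel function of type $A$ and the torus action on $S^3/\Z_r$. It does not cover gauge groups of other types, nor quotients of $S^3$ by nonabelian subgroups of $SU(2)$.

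\section{Appendix}

\subsection{Appendix A: Proof of Proposition \ref{prop:source}}

Put $\Phi(x)=\theta(\lambda x)/(\theta(\lambda)\theta(x))$. Frobenius' formula \cite{Fr} states that
\[
\det\big(\Phi(a_ib_j)\big)=\frac{\theta(\lambda B)}{\theta(\lambda)}\,C(a,b),\qquad C(a,b)=\frac{\prod_{i<j}a_jb_j\,\theta(a_i/a_j)\theta(b_i/b_j)}{\prod_{i,j}\theta(a_ib_j)} .
\]
Multiplying $a_i$ by $t$ for all $i\in I$, where $|I|=k$, multiplies $C(a,b)$ by $t^{\binom k2}$ times the $I$-th term of $S_k(a,b)$. Expanding the determinant below by rows therefore gives
\[
\sum_{k=0}^N(-z)^kt^{\binom k2}\theta(\lambda t^kB)S_k(a,b)=\frac{\theta(\lambda)}{C(a,b)}\det\big(\Phi(a_ib_j)-z\Phi(ta_ib_j)\big).
\]
The right side is symmetric in $a$ and $b$, which proves the first identity.

For $z=1$ the entries of the determinant are regular at $\lambda=1$. Since $\theta(1)=0$, letting $\lambda\to1$ proves the second identity.\qed

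\subsection{Appendix B: A reproducing formula}

\begin{lemma}\label{lem:HL}
Let $0<t<1$, $0\le M'\le M$ and $|y_i|<1$. Let $f(x_1,\dots,x_M)$ be symmetric, holomorphic near the closed unit polydisc, and divisible by $x_1\cdots x_M$. Then
\[
\int_{\T^M}f(x)\prod_{i=1}^{M'}\prod_{j=1}^M\frac{1-ty_i/x_j}{1-y_i/x_j}\prod_{i\ne j}\frac{1-x_i/x_j}{1-tx_i/x_j}\,|dx|=M!\,(1-t)^Mf(y_1,\dots,y_{M'},0,\dots,0).
\]
In particular the integral vanishes if $M'<M$.
\end{lemma}

\begin{proof}
It suffices to take for $f$ a Hall--Littlewood polynomial $P_\lambda(x;t)$ with $\lambda_M\ge1$. Put $b_\lambda=\prod_{i\ge1}\prod_{j=1}^{m_i(\lambda)}(1-t^j)$, where $m_i(\lambda)$ is the multiplicity of $i$ in $\lambda$.

We use two standard facts \cite[Chapters III and VI]{Ma}. First, the Cauchy identity expands the double product as $\sum_\mu b_\mu P_\mu(y;t)P_\mu(x^{-1};t)$. Second, the $P_\mu$ are orthogonal for the weight $\prod_{i\ne j}(1-x_i/x_j)/(1-tx_i/x_j)$, and for $\lambda_M\ge1$ the squared norm of $P_\lambda$ is $M!\,(1-t)^M/b_\lambda$. The formula follows.
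\end{proof}

\end{document}
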